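\documentclass[twoside,12pt,reqno]{amsart}

\usepackage{amssymb}

\def\a{\alpha}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\def\carre{\hfill $\Box$}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A remark on last hits and the Shrinking Target Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kurzweil and Fayad: no
translation of $\TT^d$ has the {\it shrinking target property}, and
those with the {\it monotone shrinking target property} are exactly
the translations by vectors of constant type.

The main implication is obtained by sorting the points according to
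the last time they hit the target and summing one telescoping
inequality. This step involves no geometry and is valid for any
invertible ergodic system.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a transformation preserving a probability measure $\mu$ on
a space $M$, and let $B_0,B_1,\dots$ be measurable sets, viewed as a
target that changes with time. A point $x$ {\it hits} the target at
time $n$ if $T^nx\in B_n$. The points with infinitely many hits form
the set $\limsup T^{-n}B_n$. By the Borel--Cantelli Lemma this set is
null unless
\begin{equation}\label{div}
\sum_{n=0}^{\infty}\mu(B_n)=\infty,
\end{equation}
and one asks when (\ref{div}) is enough to give it full measure. The
following terminology is that of \cite{CK,Fa}.

\begin{defi}
A sequence $\{B_n\}$ satisfying (\ref{div}) is {\it Borel--Cantelli}
(BC) for $T$ if $\mu(\limsup T^{-n}B_n)=1$.
\end{defi}

\begin{defi}[STP and MSTP]
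Suppose that $M$ is a metric space. The system has the {\it Shrinking
Target Property} (STP) if all sequences of concentric balls
$B_n=B(x_0,r_n)$, $x_0\in M$, $r_n\geq 0$, that satisfy (\ref{div})
are BC. It has the {\it Monotone Shrinking Target Property} (MSTP) if
this holds under the further assumption $r_0\geq r_1\geq\cdots$.
\end{defi}

Kurzweil \cite{Ku} determined which toral translations have the MSTP.
Fayad \cite{Fa} found this result again, and showed in addition that
the STP always fails for translations. We prove the whole of Fayad's
statement \cite[Theorem 2.3]{Fa} below. The difficult implication,
from constant type to the MSTP, receives a new proof in
\S\ref{positive}. Earlier proofs are discussed in \S\ref{compare}.

\begin{rema}\label{zeroone}
We shall use the standard zero-one law for nested targets. If
$B_{m+1}\subset B_m$ for all $m$, then
\begin{equation}\label{shift}
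\mbox{$x$ hits at time $m+1$}\quad\Longrightarrow\quad
\mbox{$Tx$ hits at time $m$}.
\end{equation}
Thus $T$ maps $\limsup T^{-n}B_n$ into itself, and when $T$ is ergodic
this set has measure $0$ or $1$.
\end{rema}

\section{Translations of the torus}

\subsection{Notations and conventions} $ \ $

\noindent $\bullet \ $ We write $\mu$ for the Haar probability measure
of $\TT^d=\RR^d/\ZZ^d$, and $T_\a x=x+\a$ for $\a\in\RR^d$.

\noindent $\bullet \ $ We write $|\cdot|$ for the sup norm,
$(\cdot,\cdot)$ for the scalar product, and
$\|x\|=\min_{p\in\ZZ^d}|x-p|$.

\noindent $\bullet \ $ Balls are open: $B(x_0,r)=\{x : \|x-x_0\|<r\}$,
so that $B(x_0,0)=\emptyset$. The measure of $B(x_0,r)$ is
$\min(2r,1)^d$. Hence, for balls, (\ref{div}) amounts to
$\sum r_n^d=\infty$. Since this condition survives multiplication of
the radii by a constant, the choice of the norm is immaterial.

\begin{defi}
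A vector $\a\in\RR^d$ is of {\it constant type} (or badly
approximable) if there is $c>0$ such that
\begin{equation}\label{ct}
q\,\|q\a\|^d\geq c\qquad\mbox{for all integers } q\geq 1.
\end{equation}
\end{defi}

\subsection{STP and MSTP for translations}

\begin{theo}[Kurzweil, Fayad]\label{main}
For every $d\geq1$ and every $\a\in\RR^d$:
\begin{itemize}
\item[(i)] The MSTP holds for $T_\a$ if and only if $\a$ is of
constant type.
\item[(ii)] The STP fails for $T_\a$. If $\a\notin\QQ^d$, one can even
find radii $r_n\geq0$ with $\sum r_n^d=\infty$ such that
$$\limsup T_\a^{-n}B(x_0,r_n)=\emptyset
\qquad\mbox{for all } x_0\in\TT^d.$$
\end{itemize}
\end{theo}

\subsection{}\label{nostp}
We begin with (ii). A rational vector is not of constant type, so
\S\ref{negative} will show that it fails the MSTP, hence the STP.
Suppose then that some coordinate of $\a$, say $\a_1$, is irrational.
Put $\varepsilon_j=\frac13 j^{-1/d}$ for $j\geq1$. As the multiples
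$-n\a_1$, $n\in\NN$, are dense modulo $1$, there are times
$n_1<n_2<\cdots$ with
$$-n_j\a_1\in(\varepsilon_j,2\varepsilon_j)\pmod 1 .$$
Let $r_{n_j}=\varepsilon_j$, and let all other radii be $0$. Then
$\sum r_n^d=3^{-d}\sum 1/j=\infty$. If $x$ hits at time $n_j$, the
first coordinate of $x-x_0$ lies in the arc $(0,3\varepsilon_j)$. No
point of the circle lies in infinitely many of these arcs. \carre

\subsection{}\label{negative}
Next, let $\a$ not be of constant type, and let us show that the MSTP
fails. For $j\geq1$ choose $q_j\geq1$ with
$\|q_j\a\|\leq4^{-j}q_j^{-1/d}$, and put
$$N_j=2^jq_j,\qquad \rho_j=N_j^{-1/d},\qquad
E_j=\bigcup_{0\leq n<N_j}T_\a^{-n}B(x_0,\rho_j).$$
If $0\leq n<N_j$ has remainder $b$ modulo $q_j$, then
$\|n\a-b\a\|\leq2^j\|q_j\a\|\leq\rho_j$. So $E_j$ is covered by $q_j$
balls of radius $2\rho_j$, and $\mu(E_j)\leq4^d2^{-j}$. Therefore
$\limsup E_j$ is null.

The radii $r_n=\max\{\rho_j : N_j>n\}$ are non-increasing. The series
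$\sum r_n^d$ diverges, since its terms with $N_j/2\leq n<N_j$ add up
to at least $1/2$. But each ball $T_\a^{-n}B(x_0,r_n)$ lies in some
$E_j$ with $N_j>n$, so $\limsup T_\a^{-n}B(x_0,r_n)$ is contained in
the null set $\limsup E_j$. \carre

\subsection{}\label{positive}
It remains to show that constant type implies the MSTP. We will do so
by means of the following lemma.

\begin{lemm}\label{last}
Let $(T,M,\mu)$ be invertible and ergodic, and let
$B_0\supset B_1\supset\cdots$ satisfy (\ref{div}). Suppose that there
is $c>0$ such that, for each $B=B_n$ and each integer $q\geq1$,
\begin{equation}\label{return}
B\cap T^{-q}B\neq\emptyset\quad\Longrightarrow\quad q\geq c/\mu(B).
\end{equation}
Then $\{B_n\}$ is BC.
\end{lemm}

\noindent{\sl Proof.} Let $U_n$ be the set of points that hit at some
time $\geq n$, and let $u_n=\mu(U_n)$. Fix $n$, and let $R$ be the set
of points that hit at time $n$ and again later. The other points of
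$T^{-n}B_n$ have their last hit at time $n$ and make up
$U_n\setminus U_{n+1}$. Hence
$$u_n-u_{n+1}=\mu(B_n)-\mu(R).$$

Put $h=\lceil c/\mu(B_n)\rceil$. By (\ref{return}), two visits of an
orbit to $B_n$ are at least $h$ units of time apart. This has two
consequences.
\begin{itemize}
\item The sets $R,TR,\dots,T^{h-1}R$ are disjoint, because
$R\subset T^{-n}B_n$.
\item They are all contained in $U_{n+1}$. Indeed, a point $x\in R$
hits at some time $m>n$, and $m\geq n+h$ because $B_m\subset B_n$. By
(\ref{shift}), for $0\leq j<h$ the point $T^jx$ hits at time $m-j>n$.
\end{itemize}
Thus $h\mu(R)\leq u_{n+1}$, and we obtain
\begin{equation}\label{key}
u_n-u_{n+1}\ \geq\ \Big(1-\frac{u_{n+1}}{c}\Big)\,\mu(B_n).
\end{equation}

If $\{B_n\}$ were not BC, Remark \ref{zeroone} would give $u_n\to0$.
Then (\ref{key}) would give $\mu(B_n)\leq2(u_n-u_{n+1})$ for all large
$n$, in contradiction with (\ref{div}). \carre

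\vspace{0.2cm}

Now let $\a$ satisfy (\ref{ct}). We check the two hypotheses of the
lemma for $T_\a$.

Every ball $B$ of radius $r>0$ satisfies (\ref{return}). Indeed, if
$B$ meets $T_\a^{-q}B$, then $\|q\a\|\leq\min(2r,1)$, so
$\mu(B)\geq\|q\a\|^d\geq c/q$.

Ergodicity is classical, and can also be read from (\ref{return}).
Suppose that $(k,\a)\in\ZZ$ for some $k\in\ZZ^d\setminus\{0\}$, and
let $B=B(0,r)$. The balls $T_\a^jB$, $0\leq j<c/\mu(B)$, are disjoint
and have total measure at least $c$. On each of them $(k,x)$ is within
$d|k|r$ of an integer, a condition that defines a set of measure at
most $2d|k|r$. This is absurd for small $r$. So no such $k$ exists,
and comparing Fourier coefficients shows that invariant $L^2$
functions are constant.

Lemma \ref{last} therefore applies to every nested sequence of
concentric balls satisfying (\ref{div}). This is the MSTP, and Theorem
\ref{main} is proved. \carre

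\section{Return times vs MSTP}\label{compare}

\subsection{}
The closest earlier proofs that constant type implies the MSTP are
those of Fayad \cite[\S2.5]{Fa} and of Boshernitzan and Chaika
\cite{BC}; the key lemma of the latter is derived from Kurzweil's
argument \cite[Lemma 4]{Ku}. Both cut time into blocks of
geometrically growing length. A packing estimate shows that, as long
as the earlier balls cover little measure, a definite proportion of
the balls of the next block avoids them. Cauchy condensation then adds
up the gains.

Other approaches were developed for more general statements. Continued
fractions are used when $d=1$ in \cite{Ts,FK}, and ubiquitous systems
in \cite{Ki}. Kim and Neckrasov \cite{KN} have recently obtained a
zero-one law for arbitrary matrices and dyadically regular radii, by
lattice point counting and quasi-independence on average.

In Lemma \ref{last} each target is compared with the {\it later} ones
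instead of the earlier ones. Implication (\ref{shift}) then places a
whole tower over $R$ inside $U_{n+1}$, and the overlap is bounded in
one step. No blocks, packing estimates, condensation or second moments
are needed, and the radii never have to be modified.

\subsection{}
The two ingredients of Lemma \ref{last} are old. Decomposition
according to the last visit is a standard tool for Markov chains
\cite{Ch}. Bounding a measure by means of disjoint iterates is the
argument behind the recurrence theorems of Poincar\'e and Kac
\cite{Ka}. We have not found their combination (\ref{key}) in the
literature on shrinking targets.

We claim no new idea for the two negative statements. In \S\ref{nostp},
Fayad's device of letting the nonempty balls drift towards a point is
carried out with a single sequence of times. The argument of
\S\ref{negative} is a shortened form of \cite[\S2.4]{Fa}; see also
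\cite[Theorem 2]{BC}. The mixing examples in \cite[\S3]{Fa} are a
separate result, which we do not revisit.

\begin{rema}
By Kac's formula, $1/\mu(B)$ is the mean return time to $B$. Lemma
\ref{last} thus says that an invertible ergodic system on a metric
space has the MSTP as soon as the shortest return time to a ball of
positive measure is always at least a fixed fraction of the mean one.
For translations, this is the dynamical meaning of the constant type
condition.
\end{rema}

\frenchspacing
\end{document}
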